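\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\non}{\operatorname{\mathsf{non}}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\SM}{{\mathcal{SM}}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\cat}{{}^\frown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Strongly meager sets and almost Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\cov(\N)=2^{\aleph_0}$, or that $\aleph_1$ random reals
have been added to an arbitrary model. Then a strongly meager set is
mapped onto $2^\omega$ by a function which is H\"older of every exponent
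less than $1$, and which needs only $n+O(\log^4 n)$ digits of the argument
to produce $n$ digits of the value. In $\ZFC$, if
$n+\log n+\log\log n$ digits suffice, then the image of every strongly
meager set is meager.
\end{abstract}
\maketitle

\section{Introduction}
Consider $2^\omega$ with addition modulo $2$, the product measure $\mu$,
and the ideals $\N$ and $\M$ of null and meager sets. We write $X\in\SM$,
and call $X$ strongly meager, if $X+G\neq 2^\omega$ for all $G\in\N$.

A continuous function on $2^\omega$ preserves strong measure zero.
Bartoszy\'nski, Nowik and Weiss discovered that the dual notion behaves
very differently.

\begin{theorem}[\cite{BNW}]\label{old}
If $\cov(\N)=2^{\aleph_0}$, then $F[X]=2^\omega$ for some $X\in\SM$ and
some continuous $F:2^\omega\to2^\omega$.
\end{theorem}

Their function reads a whole block of $x$ to produce one digit of $F(x)$,
and the blocks grow rapidly. We ask how regular $F$ can be, and whether
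the hypothesis is needed.

For a continuous $F:2^\omega\to2^\omega$ let $m_F(n)$ be the least $m$
such that $F(x)\rest n$ depends only on $x\rest m$. The \emph{lag} of $F$ is
$$d_F(n)=m_F(n)-n.$$
In the metric $\rho(x,x')=2^{-\min\{i:\,x(i)\neq x'(i)\}}$, the function
$F$ is Lipschitz iff $d_F$ is bounded above, and it is H\"older of
exponent $\alpha$ iff $m_F(n)\le n/\alpha+O(1)$. Logarithms are to base $2$.

Let $\R$ consist of the sets $A\subseteq2^\omega$ such that
$\bigcup_{a\in A^3}B_a\neq2^\omega$ for every Borel set
$B\subseteq(2^\omega)^3\times2^\omega$ all of whose vertical sections
$B_a$ are null. Classes of this kind are studied in \cite{PR}. Our
hypothesis is
\begin{equation}\tag{$\star$}
2^\omega\text{ is the union of a subfamily of $\R$ linearly ordered by
inclusion.}
\end{equation}
It is strictly weaker than $\cov(\N)=2^{\aleph_0}$
(Lemma~\ref{models}). We prove two theorems.

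\begin{theorem}\label{main}
Assume $(\star)$. There are $X\in\SM$ and a continuous
$F:2^\omega\to2^\omega$ with
$$d_F(n)=O(\log^4n)$$
such that $F$ maps $X$ bijectively onto $2^\omega$.
\end{theorem}

\begin{theorem}\label{zfc}
If $F:2^\omega\to2^\omega$ is continuous and
$\sum_n2^{-d_F(n)}=\infty$, then $F[X]$ is meager for every $X\in\SM$.
\end{theorem}

Divergence of this series is the discrete form of Osgood's condition on a
modulus of continuity. It holds for Lipschitz functions, and more
generally when $d_F(n)\le\log n+\log\log n+O(1)$. In particular we obtain
the exact range of H\"older exponents.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Assume $(\star)$ and let $\alpha>0$. A function of H\"older exponent
$\alpha$ mapping a strongly meager set onto $2^\omega$ exists if and only
if $\alpha<1$.
\item Assume $(\star)$. Then $\SM$ is not invariant under isometries of
$2^\omega$.
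\item The conclusion of Theorem~\ref{main} holds after adding $\aleph_1$
random reals to any model of $\ZFC$. It is also consistent with
$\cov(\N)=\aleph_1<2^{\aleph_0}$.
\end{enumerate}
\end{corollary}

Theorem~\ref{main} requires some hypothesis, since all strongly meager sets
may be countable \cite{C}. The existence of an uncountable one is not
enough either: the Laver model has such a set \cite{G}, but none of size
$2^{\aleph_0}$ \cite{BS}. A predecessor of Theorem~\ref{zfc} is the result
of Nowik and Weiss \cite{NW} that $F[X]$ is perfectly meager in the
transitive sense when $X$ is a Sierpi\'nski set and $F$ is continuous.

From \cite{BNW} we take the plan of the proof of Theorem~\ref{main}: put
a measure on each fiber of $F$, show that almost every translate of a null
set is null on all fibers at once, and pick a point from each fiber by
transfinite induction. The function and the finite combinatorics behind
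it are different.

A gap remains between the two theorems. We conjecture that
Theorem~\ref{zfc} is sharp, that is, that in Theorem~\ref{main} one can have
$d_F\le d+O(1)$ for any nondecreasing $d$ with $\sum_n2^{-d(n)}<\infty$.
We have not proved this, and we do not know whether $(\star)$ is necessary.

\section{Combinatorics}
Let $V_n=\{0,1\}^n$, a vector space over the two-element field. On a
finite set, $\mu$, $\Prob$, $\E$ and $\|\cdot\|_2$ refer to the uniform
probability. Call $P:V_n\to V_n$ \emph{triangular} if $P(y)(i)+y(i)$
depends only on $y\rest i$, for each $i<n$. Such a map is a bijection,
and $y\rest i$ and $P(y)\rest i$ determine each other.

Here is the finite statement on which Theorem~\ref{main} rests.

\begin{theorem}\label{finite}
For every sufficiently large $k$ and $N=2^k$ there are $D=O(k^4)$ and
triangular maps $Q_\sigma:V_N\to V_N$, $\sigma\in V_D$, such that for every
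$f:V_D\times V_N\to[0,1]$,
$$\E_z\max_{y\in V_N}\E_\sigma\,f\bigl(z+(\sigma,Q_\sigma(y))\bigr)
\le\E f+\frac6N .$$
\end{theorem}

Throughout this section
\begin{gather*}
N=2^k,\qquad\varepsilon=N^{-2},\qquad \ell=13k+5,\qquad r=2\ell^2(k+1),\\
K=2^{r+1}N^7,\qquad L=4K/\varepsilon,\qquad C_0=L^2/\varepsilon .
\end{gather*}
Thus $r$, $\log K$ and $\log C_0$ are $O(k^3)$. We take $k$ so large that
$K<2^N$. We use Hoeffding's inequality in the following form: the average
of $m$ independent uniform signs exceeds $\gamma$ in absolute value with
probability at most $2\exp(-m\gamma^2/2)$.

Part (1) of the first lemma is Trevisan's extractor \cite{T}, built on
\cite{NiW}, with the weak designs of Raz, Reingold and Vadhan \cite{RRV}.
We give the proof in the form we need.

\begin{lemma}\label{linear}
Let $n\le N$ be a power of $2$. There are linear maps $A_t:V_{3N}\to V_n$,
$t\in V_r$, with the following properties. For $E\subseteq V_r\times V_n$
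put $\pi_E(w)=\Prob_t\bigl((t,A_tw)\in E\bigr)$. Then
\begin{enumerate}
\item at most $K2^n$ points $w$ satisfy $\pi_E(w)>\mu(E)+\varepsilon$,
\item if $\mu(E)\le\varepsilon$, then at most $L\mu(E)2^n$ points $w$
satisfy $\pi_E(w)>2\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=N^{-3}$. Choose $c_u\in V_{3N}$, $u\in V_\ell$, so that the
functions $\chi_w(u)=(-1)^{\langle c_u,w\rangle}$ satisfy
$|\E\chi_w|\le\eta^2/2$ for all $w\neq0$. A random choice fails with
probability at most $2^{3N}\cdot2\exp(-4N)<1$. If $|p|\le1$ and
$\E(p\chi_w)>\eta$ for $m\geq1$ different points $w$, then summing over
them gives
$$m^2\eta^2<\Bigl\|\sum\chi_w\Bigr\|_2^2\le m+m^2\eta^2/2 .$$
Hence for every $p:V_\ell\to[-1,1]$,
\begin{equation}\label{list}
|\{w:\E(p\chi_w)>\eta\}|\le2N^6 .
\end{equation}

Next we find $\ell$-element sets $S_i\subseteq r$, $i<n$, such that
\begin{equation}\label{design}
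\sum_{j<i}2^{|S_i\cap S_j|}\le n\qquad(i<n).
\end{equation}
Divide the indices into at most $k+1$ consecutive groups, of sizes
$n/2,n/4,\dots,1$ followed by one more of size $1$. Give each group its own
array of elements of $r$, with $\ell$ rows of length $2\ell$. The set $S_i$
will contain one element from each row of the array of its group. If $S_i$
is chosen at random and $j<i$ is in the same group, then
$\E\,2^{|S_i\cap S_j|}=(1+\frac1{2\ell})^\ell<2$. So we can choose the sets
successively so that the earlier members of the group contribute at most
twice their number to \eqref{design}. Members of earlier groups
contribute $1$ each. In the last group the sum is $n-1$, and in any other
group of size $m$ it is at most $(n-2m)+2(m-1)$. This proves
\eqref{design}.

Identify $\{0,1\}^{S_i}$ with $V_\ell$ and define
$(A_tw)(i)=\langle c_{t\rest S_i},w\rangle$.

(1) For $s\in V_i$ let $e_i(t,s)$ be the proportion of those $x\in V_n$
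extending $s$ for which $(t,x)\in E$. Then
$$e_{i+1}(t,s\cat b)-e_i(t,s)=(-1)^b\Delta_i(t,s)$$
for a function $\Delta_i$ with $|\Delta_i|\le1$. Suppose that
$\pi_E(w)>\mu(E)+\varepsilon$. By telescoping, there is $i<n$ with
$$\E_t\,(-1)^{(A_tw)(i)}\Delta_i\bigl(t,(A_tw)\rest i\bigr)
>\varepsilon/n\ge\eta .$$
Fix the coordinates of $t$ outside $S_i$ so that the average over
$u=t\rest S_i$ still exceeds $\eta$. Then $\E(p\chi_w)>\eta$, where
$p(u)=\Delta_i(t,(A_tw)\rest i)$.

For $j<i$ the digit $(A_tw)(j)$ is now a function of
$u\rest(S_i\cap S_j)$. By \eqref{design} there are at most $2^n$ sequences
of such functions. Counting also the choices of $i$ and of the fixed
coordinates, we see that $p$ belongs to a list of at most $N2^r2^n$
functions which depends only on $E$. Now apply \eqref{list}.

(2) We may assume that $\mu(E)>0$. Let $B=\{w:\pi_E(w)>2\varepsilon\}$ and
$j=\lfloor\varepsilon/\mu(E)\rfloor\ge\varepsilon/(2\mu(E))$. For random
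$a_1,\dots,a_j\in V_{3N}$ the expected measure of $B'=\bigcup_i(B+a_i)$ is
$1-(1-\mu(B))^j$. So we can fix them with
$\mu(B')\ge\frac12\min(1,j\mu(B))$. Put
$$E'=\{(t,x+A_ta_i):(t,x)\in E,\ 1\le i\le j\}.$$
Then $\mu(E')\le\varepsilon$, and $\pi_{E'}>2\varepsilon$ on $B'$ by
linearity. By (1), $|B'|\le K2^n<2^{3N-1}$. Therefore $j|B|\le2K2^n$,
which gives $|B|\le L\mu(E)2^n$.
\end{proof}

\begin{definition}
A weight on a finite set is a nonnegative function $q$ on it. We write
$|q|=\sum_wq(w)$. The image of $q$ under a map $\phi$ is the weight
$x\mapsto\sum\{q(w):\phi(w)=x\}$.
\end{definition}

Any weight below the image of $q$ is the image of a weight below $q$: multiply
$q$ by a suitable constant on each fiber of $\phi$. We call this
\emph{lifting}.

\begin{lemma}\label{block}
Let $n\le N$ be a power of $2$. There are maps $H_t:V_n\to V_n$,
$t\in V_r$, such that for every weight $q$ on $V_n\times V_n$ with $q\le1$
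and $|q|\le2^n$ there are weights $q_t\le q$ satisfying
\begin{enumerate}
\item the image of $q_t$ under $(v,y)\mapsto v+H_t(y)$ is everywhere at
most $C_0$,
\item $\E_t|q-q_t|\le5\varepsilon|q|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $V_n\times V_n$ as a subspace of $V_{3N}$, and take $A_t$ from
Lemma~\ref{linear}. Let $R_tv=A_t(v,0)$, and let $Y_t$ be a linear
complement of the range of $R_t$ in $V_n$. Choose $H_t(y)$ so that
$A_t(0,y)\in R_tH_t(y)+Y_t$. Then
\begin{equation}\label{normal}
A_t(v,y)\in R_t\bigl(v+H_t(y)\bigr)+Y_t .
\end{equation}

Call $t$ bad if $|Y_t|>L$. The set
$E=\{(t,R_tv):t\text{ is bad},\ v\in V_n\}$ has measure less than
$1/L\le\varepsilon$. By Lemma~\ref{linear}(2), fewer than $2^n$ points
satisfy $\pi_E>2\varepsilon$. But $\pi_E(v,0)=\Prob(t\text{ is bad})$ for
all $2^n$ values of $v$. Thus $\Prob(t\text{ is bad})\le2\varepsilon$.

Given $q$, let $E_t$ be the set of points at which its image under
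$v+H_t(y)$ exceeds $C_0$. Clearly $|E_t|\le|q|/C_0$. Let $q_t$ be the
restriction of $q$ to $\{(v,y):v+H_t(y)\notin E_t\}$, so that (1) holds. Put
$$E^*=\{(t,x):t\text{ is not bad},\ x\in R_t[E_t]+Y_t\},\qquad
B=\{w:\pi_{E^*}(w)>2\varepsilon\}.$$
We have $\mu(E^*)\le L|q|2^{-n}/C_0\le\varepsilon$. By
Lemma~\ref{linear}(2), the $q$-weight of $B$ is at most
$|B|\le L^2|q|/C_0=\varepsilon|q|$. For $(v,y)\notin B$, formula
\eqref{normal} gives
$$\Prob_t\bigl(v+H_t(y)\in E_t\bigr)\le
\pi_{E^*}(v,y)+\Prob(t\text{ is bad})\le4\varepsilon .$$
Together these estimates prove (2).
\end{proof}

The maps $H_t$ need not be triangular. To get triangular maps we apply
$H_t$ to the first half of a word, add the result to the second half, and
repeat this within both halves. The point is that the two halves can use
the same parameter, so only one new parameter is needed at each scale.
Compare Nisan's generator \cite{Ni}.

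\begin{lemma}\label{tree}
Let $j\le k$ and $n=2^j$. There are triangular maps $P_t:V_n\to V_n$,
$t\in V_{jr}$, such that for every weight $q$ on $V_n\times V_n$ with
$\sum_yq(v,y)\le1$ for all $v$, there are weights $q_t\le q$ satisfying
\begin{enumerate}
\item the image of $q_t$ under $(v,y)\mapsto v+P_t(y)$ is everywhere at
most $2C_0^j$,
\item $\E_t|q-q_t|\le5\varepsilon(n-1)|q|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$ we have $|q|\le2$, so take the identity and $q_t=q$.

Suppose that the maps $P_t$ are given for $n=2^j<N$, and let $C=2C_0^j$.
Take $H_s:V_n\to V_n$ from Lemma~\ref{block}. For $y_1,y_2\in V_n$ define
$$P_{t,s}(y_1\cat y_2)=P_t(y_1)\cat\bigl(P_t(y_2)+H_s(y_1)\bigr).$$
These maps are triangular. Let $q(v_1\cat v_2,y_1\cat y_2)$ be a weight as
in the statement, and write
$$x_1=v_1+P_t(y_1),\qquad u=v_2+P_t(y_2).$$
We use the inductive hypothesis in two ways.

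First, it applies to $2^{-n}$ times the image of $q$ under the projection
onto $(v_1,y_1)$. Rescaling and lifting, we get $q'_t\le q$ whose image under
$x_1$ is at most $C2^n$. Second, it applies to each section of $q$ obtained
by fixing $(v_1,y_1)$. This gives $q''_t\le q$ whose image under
$(v_1,y_1,u)$ is at most $C$. In each case the expected loss of weight is
at most $5\varepsilon(n-1)|q|$. So $\bar q_t=\min(q'_t,q''_t)$ satisfies
both bounds on images, and
$$\E_t|q-\bar q_t|\le10\varepsilon(n-1)|q| .$$

Fix $t$ and a value of $x_1$. Restrict $\bar q_t$ to the points giving this
value, and let $p$ be the image of the restriction under $(u,y_1)$. Then
$|p|\le C2^n$. Also $p\le C$, because $x_1$ and $y_1$ determine $v_1$.
Hence Lemma~\ref{block} applies to $p/C$. It gives $p_s\le p$ whose image
under $u+H_s(y_1)$ is at most $CC_0$, with
$\E_s|p-p_s|\le5\varepsilon|p|$.

Lift the weights $p_s$ and add them over all values of $x_1$. We obtain
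$q_{t,s}\le\bar q_t$ whose image under
$$v+P_{t,s}(y)=x_1\cat\bigl(u+H_s(y_1)\bigr)$$
is at most $CC_0$. Finally,
$\E_{t,s}|q-q_{t,s}|\le\bigl(10\varepsilon(n-1)+5\varepsilon\bigr)|q|
=5\varepsilon(2n-1)|q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Take $P_t$, $t\in V_{kr}$, from Lemma~\ref{tree} with $j=k$. Let
$C=2C_0^k$ and $\gamma=1/(N\sqrt C)$, and let $h$ be the least integer
with $2^h\ge\gamma^{-4}$. Note that $h=O(k^4)$.

There is $b:V_h\to V_N$ such that
\begin{equation}\label{bias}
\bigl|\E_s(-1)^{\langle\lambda,s\rangle+\langle\nu,b(s)\rangle}\bigr|
\le\gamma\qquad\text{for all }(\lambda,\nu)\in V_h\times V_N,\
(\lambda,\nu)\neq(0,0).
\end{equation}
Indeed, for $\nu=0$ the average vanishes. For $\nu\ne0$ and random $b$ it is
an average of $2^h$ independent signs. So \eqref{bias} fails with
probability at most $2^{h+N+1}\exp(-2^{h/2-1})$. As $2^{h/2}\ge N^2$, this is
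less than $1$ for large $k$.

Put $D=kr+h$, and for $\sigma=(t,s)$ let $Q_\sigma(y)=P_t(y)+b(s)$. This is
a triangular map. Given $f$, define for $\alpha\in V_{kr}$, $\beta\in V_h$
and $x\in V_N$
$$g(\alpha,\beta,x)=\E_sf(\alpha,\beta+s,x+b(s)),\qquad
\bar f(\alpha)=\E_{\beta,x}f(\alpha,\beta,x).$$
By \eqref{bias} and Parseval's identity, applied for each $\alpha$, we have
$\|g-\bar f\|_2\le\gamma$.

For $z=(\alpha,\beta,v)$ let $y(z)$ attain the maximum in the theorem. We
have to estimate
$$\Lambda=\E_{t,\alpha,\beta,v}\;
g\bigl(\alpha+t,\beta,v+P_t(y(\alpha,\beta,v))\bigr).$$
For fixed $\alpha,\beta$ apply Lemma~\ref{tree} to the characteristic
function $q$ of the graph of $v\mapsto y(\alpha,\beta,v)$. Let
$\psi(t,\alpha,\beta,\cdot)$ be the image of $q_t$ under $v+P_t(y)$. Since
$|q|=2^N$, we have $\E_x\psi\le1$. Moreover $0\le\psi\le C$, so
$\|\psi\|_2\le\sqrt C$. As $0\le g\le1$,
\begin{align*}
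\Lambda&\le5\varepsilon N+
\E_{t,\alpha,\beta,x}\;\psi(t,\alpha,\beta,x)\,g(\alpha+t,\beta,x)\\
&\le\frac5N+\E_{t,\alpha}\bar f(\alpha+t)+\|\psi\|_2\,\|g-\bar f\|_2
\le\E f+\frac6N .\qedhere
\end{align*}
\end{proof}

\section{A $\ZFC$ result}
In this section we prove Theorem~\ref{zfc}. In \cite{BNW} there is a
continuous function such that, for every null set $G$, almost no translate
of $G$ contains a fiber. Osgood's condition forces the opposite behavior.

\begin{theorem}\label{cover}
Let $F:2^\omega\to2^\omega$ be continuous and $\sum_n2^{-d_F(n)}=\infty$.
There is $G\in\N$ such that for almost every $z$ the set
$\{y:F^{-1}(y)\subseteq G+z\}$ is comeager.
\end{theorem}
\begin{proof}
For an open set $U$ let
$U^*=\bigcup\{[\tau]:\tau\in2^{<\omega},\ F^{-1}([\tau])\subseteq U\}$. It
is enough to find, for each $0<\delta\le1/4$, an open set $U$ such that
$\mu(U)\le8\delta$ and $(U+z)^*$ is dense for almost all $z$. Then $G$ is
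the intersection of such sets along a sequence $\delta\to0$.

Write $m=m_F$ and $d=d_F$, and note that $m$ is nondecreasing. The sequence
$2^{-d(n+1)/2}$ is not square summable, so there are $a_n\ge0$ with
$$\sum_na_n^2\le\delta\quad\text{and}\quad\sum_nc_n=\infty,\qquad
\text{where }c_n=a_n2^{-d(n+1)/2}/\sqrt6 .$$
Let $\xi_n(s)$, for $n\in\omega$ and $s\in V_{m(n+1)}$, be independent
uniform signs. Define random functions on $2^\omega$ by $W_0=1$ and
\begin{align*}
W'_{n+1}(x)&=W_n(x)+a_n\,\xi_n\bigl(x\rest m(n+1)\bigr)\sqrt{W_n(x)},\\
W_{n+1}(x)&=\begin{cases}W'_{n+1}(x)&\text{if }W'_{n+1}(x)\ge1/2,\\
0&\text{otherwise.}\end{cases}
\end{align*}
The value $W_n(x)$ depends only on $x\rest m(n)$ and the signs. Since
$a_n\le1/2$, we have $0\le W_{n+1}\le W'_{n+1}$, and therefore
$\E W_n(x)\le1$. Consider the random open set
$$U=\{x:\exists n\ W_n(x)=0\}.$$

We first estimate its measure. Fix $x$ and let
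$T_n=\sum_{j<n}(W'_{j+1}(x)-W_j(x))$. The summands are martingale
differences, so $\E T_n^2=\sum_{j<n}a_j^2\,\E W_j(x)\le\delta$. If
$W_n(x)=0$, then $T_n<-1/2$. Hence $\Prob(x\in U)\le4\delta$, and it follows
that $\mu(U)\le8\delta$ with probability at least $1/2$.

Next we show that $U^*$ is almost surely dense. For $\tau\in V_n$ put
$$\omega(\tau)=2^n\int_{F^{-1}([\tau])}W_n\,d\mu ,$$
and define $\omega'(\tau)$ in the same way from $W'_n$. Condition on
$\xi_0,\dots,\xi_{n-1}$. The mean of the two numbers $\omega'(\tau\cat0)$
and $\omega'(\tau\cat1)$ has expectation $\omega(\tau)$. Half of their
difference is a constant plus
$$S=2^{n-m(n+1)}a_n\sum_s\pm\,\xi_n(s)\sqrt{W_n(s)} .$$
Here $s$ ranges over the words of length $m(n+1)$ with
$[s]\subseteq F^{-1}([\tau])$, the number $W_n(s)$ is the value of $W_n$ on
$[s]$, and the sign is given by the value of $F(x)(n)$ on $[s]$. Thus
$$\E S^2=2^{-d(n+1)-1}a_n^2\,\omega(\tau)=3c_n^2\,\omega(\tau).$$
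Since $S$ is symmetric, $\E|c+S|\ge\E|S|$ for every constant $c$. By
Khintchine's inequality, $\E|S|\ge(\E S^2/3)^{1/2}$. Consequently
$$\E\min_{i<2}\omega(\tau\cat i)\le\E\min_{i<2}\omega'(\tau\cat i)
\le\omega(\tau)-c_n\sqrt{\omega(\tau)} .$$
If $\omega(\tau)>0$, concavity of the square root yields
\begin{equation}\label{drift}
\E\min_{i<2}\sqrt{\omega(\tau\cat i)}\le\sqrt{\omega(\tau)}-c_n/2 .
\end{equation}
If $\omega(\tau)=0$, the same is true of both successors of $\tau$.

Start from any $\tau_{n_0}\in V_{n_0}$. Let $\tau_{n+1}$ be the immediate
successor of $\tau_n$ at which $\omega(\cdot)$ is smaller, taking the left
one in case of a tie. Then $\tau_n$ depends only on
$\xi_0,\dots,\xi_{n-1}$. Summing \eqref{drift} we get
$$\sum_{n\ge n_0}c_n\,\Prob\bigl(\omega(\tau_n)>0\bigr)\le
2\,\E\sqrt{\omega(\tau_{n_0})}<\infty .$$
As $\sum_nc_n=\infty$, almost surely $\omega(\tau_n)=0$ for some $n$. For
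this $n$ the locally constant function $W_n$ vanishes on the clopen set
$F^{-1}([\tau_n])$, so $[\tau_n]\subseteq U^*$. There are countably many
starting words, so $U^*$ is almost surely dense.

Translation by $z$ only permutes the signs, so $U+z$ has the same
distribution as $U$. By Fubini's theorem, almost surely $(U+z)^*$ is dense
for almost all $z$. Choose an outcome for which also $\mu(U)\le8\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zfc}]
Take $G$ from Theorem~\ref{cover}, and let $Z\in\N$ be the set of
exceptional $z$. Suppose that $x_0\in X\in\SM$. Choose
$z\notin X+\bigl(G\cup(Z+x_0)\bigr)$. Then $z\notin Z$ and
$X\cap(G+z)=\emptyset$. So $F[X]$ is disjoint from the comeager set
$\{y:F^{-1}(y)\subseteq G+z\}$.
\end{proof}

\section{The main result}
We begin with the hypothesis.

\begin{lemma}\label{models}
The statement $(\star)$ holds
\begin{enumerate}
\item if $\cov(\N)=2^{\aleph_0}$,
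\item in any extension by the measure algebra on $2^{\omega_1}$,
\item in any extension by the finite support iteration of random forcing
of length $\omega_1$.
\end{enumerate}
In particular, it is consistent with $\cov(\N)=\aleph_1<2^{\aleph_0}$.
\end{lemma}
\begin{proof}
Every set of size less than $\cov(\N)$ is in $\R$. So in (1) we use the
proper initial segments of a well-ordering of $2^\omega$ of type
$2^{\aleph_0}$.

In (2) and (3) let $A_\alpha$ be the set of reals of the model generated by
the first $\alpha$ coordinates, $\alpha<\omega_1$. These sets cover
$2^\omega$. A Borel set $B$ with null sections is coded at some stage
$\beta\ge\alpha$. Every section $B_a$ with $a\in A_\alpha^3$ is then a null
set coded at stage $\beta$, and a real which is random over that stage avoids
them all. Thus $A_\alpha\in\R$.

In (3) Cohen reals are added cofinally often, so
$\cov(\N)\le\non(\M)=\aleph_1$ (see \cite{BJ}). The forcing is ccc, and we
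may start from a model of $2^{\aleph_0}>\aleph_1$.
\end{proof}

The function $F$ is defined in $\ZFC$. Fix a large $k_0$, and let
$k_j=2^jk_0$ and $N_j=2^{k_j}$. Let $D_j$ and $Q^j_\sigma$ be given by
Theorem~\ref{finite} for $k=k_j$. Cut $y,\sigma\in2^\omega$ into
consecutive words $y_j\in V_{N_j}$ and $\sigma_j\in V_{D_j}$, and put
$$\Phi(y,\sigma)=\sigma_0\cat Q^0_{\sigma_0}(y_0)\cat
\sigma_1\cat Q^1_{\sigma_1}(y_1)\cat\cdots .$$
This is a homeomorphism of $2^\omega\times2^\omega$ onto $2^\omega$. Define
$$F(\Phi(y,\sigma))=y .$$
Suppose that $j\geq1$ and $N_0+\dots+N_{j-1}<n\le N_0+\dots+N_j$. Since the
maps $Q^j_\sigma$ are triangular,
$d_F(n)\le D_0+\dots+D_j=O(k_j^4)$. Also $k_j=2k_{j-1}\le2\log n$. Hence
$d_F(n)=O(\log^4n)$.

Let $\mu_y$ be the image of $\mu$ under $\sigma\mapsto\Phi(y,\sigma)$. It
is a probability measure on $F^{-1}(y)$. The next lemma, proved in
Section~\ref{last}, is a uniform version for our function of the key lemma
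of \cite{BNW}.

\begin{lemma}\label{key}
There are Borel sets $G,Z\subseteq2^\omega\times2^\omega$ with null vertical
sections such that
\begin{enumerate}
\item every null set is contained in some $G_a$,
\item if $z\notin Z_a$, then $\mu_y(G_a+z)=0$ for all $y\in2^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Define Borel sets $B^0,B^1\subseteq(2^\omega)^3\times2^\omega$ by their
sections:
\begin{align*}
B^0_{(a,y,\sigma)}&=Z_a\cup\bigl(G_a+\Phi(y,\sigma)\bigr),\\
B^1_{(a,y,z)}&=\begin{cases}\{\sigma:\Phi(y,\sigma)\in G_a+z\}
&\text{if }z\notin Z_a,\\ \emptyset&\text{otherwise.}\end{cases}
\end{align*}
By Lemma~\ref{key} all these sections are null.

Passing to a cofinal subfamily in $(\star)$, we get an increasing sequence
$\langle A_\alpha:\alpha<\kappa\rangle$ in $\R$ with union $2^\omega$,
where $\kappa$ is regular. It is infinite because $2^\omega\notin\R$. Any
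fewer than $\kappa$ terms of the sequence, together with fewer than $\kappa$
points, are contained in a single term. So by induction on $\alpha<\kappa$
we can choose terms $A'_\alpha,A''_\alpha$ and points
$z^\alpha,\sigma^\alpha$ in the following order:
\begin{enumerate}
\item $A'_\alpha\supseteq A_\alpha\cup
\bigcup_{\beta<\alpha}\bigl(A''_\beta\cup\{\sigma^\beta\}\bigr)$,
\item $z^\alpha\notin\bigcup\{B^0_c:c\in(A'_\alpha)^3\}$,
\item $A''_\alpha\supseteq A'_\alpha\cup\{z^\alpha\}$,
\item $\sigma^\alpha\notin\bigcup\{B^1_c:c\in(A''_\alpha)^3\}$.
\end{enumerate}
For $y\in2^\omega$ let $\beta(y)$ be the least $\beta$ with
$y\in A''_\beta$, and put
$$X=\bigl\{\Phi(y,\sigma^{\beta(y)}):y\in2^\omega\bigr\}.$$
Then $F$ maps $X$ bijectively onto $2^\omega$.

To see that $X\in\SM$, fix $a$ and choose $\alpha$ with $a\in A_\alpha$. We
check that $X$ is disjoint from $G_a+z^\alpha$. Let $y\in2^\omega$ and
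$\beta=\beta(y)$. If $\beta<\alpha$, then $a,y,\sigma^\beta\in A'_\alpha$,
and (2) gives $\Phi(y,\sigma^\beta)\notin G_a+z^\alpha$. If
$\beta\ge\alpha$, then $a,y,z^\alpha\in A''_\beta$. Since
$z^\alpha\notin Z_a$ by (2), the same conclusion follows from (4) at
stage $\beta$. Thus $z^\alpha\notin X+G_a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) follows from Theorems~\ref{main} and~\ref{zfc}, since a function
of exponent $\alpha\ge1$ is Lipschitz. Part (3) follows from
Lemma~\ref{models}. For (2) define
$$\Theta(\Phi(y,\sigma))=\sigma_0\cat y_0\cat\sigma_1\cat y_1\cat\cdots .$$
By triangularity $\Theta$ is an isometry of $2^\omega$ onto itself. Let $H$
be the null set of all sequences which vanish at the positions occupied by
the words $y_j$. Then $\Theta[X]+H=2^\omega$, so $\Theta[X]\notin\SM$.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{last}
For an open set $U\subseteq2^\omega$ let
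$$M_U(z)=\sup_{y\in2^\omega}\mu_y(U+z).$$

\begin{lemma}\label{maximal}
For every open $U$ and every $i\in\omega$,
$$\int M_U\,d\mu\le2^{N_0+\dots+N_{i-1}}\mu(U)+\sum_{j\ge i}\frac6{N_j} .$$
In particular, $\int M_U\,d\mu\to0$ as $\mu(U)\to0$.
\end{lemma}
\begin{proof}
Identify $2^\omega$ with $\prod_j(V_{D_j}\times V_{N_j})$. For a locally
constant $f:2^\omega\to[0,1]$ let
$$T_jf(z)=\max_{y\in V_{N_j}}\E_{\sigma\in V_{D_j}}
f\bigl(z+(\sigma,Q^j_\sigma(y))\bigr),$$
where the addition takes place in the $j$-th factor. This is again a locally
constant function with values in $[0,1]$. Replacing the maximum by a sum
gives the first of the inequalities
$$\int T_jf\,d\mu\le2^{N_j}\int f\,d\mu,\qquad
\int T_jf\,d\mu\le\int f\,d\mu+\frac6{N_j}.$$
The second is Theorem~\ref{finite}, applied with the other factors fixed.

Let $U$ be clopen, with characteristic function $f$ depending only on the
factors $0,\dots,J$, where $J\ge i$. In
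$\mu_y(U+z)=\int f(z+\Phi(y,\sigma))\,d\mu(\sigma)$ we average over
$\sigma_0,\sigma_1,\dots,\sigma_J$ in turn, and each time bound the average
by its maximum over $y_j$. This shows that $M_U\le T_J\cdots T_1T_0f$. Now
use the first inequality for $j<i$ and the second for $j\ge i$.

An arbitrary open $U$ is an increasing union of clopen sets $U_n$, and
$M_{U_n}$ increases to $M_U$. So the general case follows by monotone
convergence.
\end{proof}

Every null set is contained in a set $\bigcap_i\bigcup_{n\ge i}U_n$, where
each $U_n$ is clopen and $\mu(U_n)\le2^{-n}$ (see \cite{BJ}). Fix a Borel
enumeration $a\mapsto\langle U^a_n:n\in\omega\rangle$, $a\in2^\omega$, of
all such sequences. Put
$$O^a_i=\bigcup_{n\ge i}U^a_n,\qquad G_a=\bigcap_iO^a_i,\qquad
Z_a=\Bigl\{z:\inf_iM_{O^a_i}(z)>0\Bigr\}.$$
The set $G$ is Borel, has null sections and satisfies (1). The set $Z$ is
Borel, because $M_{O^a_i}$ is the supremum over $n$ of the locally constant
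functions $M_{U^a_i\cup\dots\cup U^a_n}$. Since $\mu(O^a_i)\le2^{1-i}$,
Lemma~\ref{maximal} gives $\int\inf_iM_{O^a_i}\,d\mu=0$, so $Z_a$ is null.
Finally, if $z\notin Z_a$, then for every $y$
$$\mu_y(G_a+z)\le\inf_iM_{O^a_i}(z)=0 .$$
This proves (2). \qed

\end{document}
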